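\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\hc}{{\rm h.c.}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cP}{{\cal P}}
\newcommand{\fh}{\mathfrak{h}}
\newtheorem{problem}{}

\begin{document}

\title{\Large\bf The Lowest Adiabatic Potential of Lattice QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lowest adiabatic potential of a static quark and antiquark is proved to be
non-degenerate, $\Sigma_g^+$ and a flavour singlet in finite-volume Hamiltonian
lattice QCD. This holds at every coupling and every on-axis separation, with or
without light Wilson quarks. All hybrid, four-quark and doubly heavy potentials
lie strictly above it, as does the two-hadron threshold. The overlaps of the
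lowest state with meson--antimeson pairs form a positive definite matrix.
\end{abstract}
\bigskip

Whether a heavy meson is called conventional or hybrid depends on the state of
the light fields around its heavy constituents. When a quark and an antiquark
are pinned a distance $r$ apart, the energy levels of these fields are the
{\it adiabatic potentials}. Motion in the lowest one defines a conventional
meson, and motion in the others defines hybrids and four-quark states. Page
\cite{page} constructs the $J^{PC}$ of mesons in this way and uses the
construction to obtain a decay selection rule. Two of his ingredients come from
outside the construction. That the lowest potential has the quantum numbers of
the vacuum is quoted from simulations. That the light pair created in a decay
has spin 1 is assumed.

The adiabatic picture has since become an effective theory for the exotic heavy
hadrons \cite{boeft}, with selection rules that follow from symmetry alone
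\cite{bruschini,bb}. Symmetry does not say which potential is lowest, or whether
an allowed amplitude is non-zero. Knowledge of these points is still numerical.
It is precise for hybrids in the pure gauge theory \cite{jkm,capitani}, and
covers string breaking at selected quark masses \cite{sesam,bulava}, while
four-quark potentials are largely modelled \cite{alasiri}. There are also exact
results, obtained from reflection positivity \cite{os}: the potential defined by
Wilson loops rises at most linearly \cite{seiler} and is concave
\cite{bachas86}, and conjugate mirror images attract \cite{bachas06}. These do
not identify the lowest state, and the concavity argument is known not to reach
the hybrid potentials \cite{bali}. We know of no proof, even without light
quarks, that a hybrid potential cannot be the lowest one.

Here we give such a proof, with light quarks included and no expansion in any
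parameter. It also orders the four-quark and doubly heavy potentials relative to
the lowest one, and shows that the lowest state couples to a light pair of
spin 1 with an amplitude that never vanishes. We begin by fixing the theory.

\section{Static Sources}

Space is a cubic lattice of unit spacing, made of $L\geq2$ {\it layers}
$n=1,\ldots,L$ stacked along the third axis. Each layer is a periodic square of
side at least 3, with sites $x$. The two ends of the stack are free, meaning
that links, plaquettes and hops leaving the box are omitted. The colour group is
$SU(N)$ with $N\geq2$, and there is any number of flavours $f$ of Wilson quarks,
possibly none. The Hamiltonian is that of Kogut and Susskind \cite{ks} with the
Wilson term,
\begin{align}
H={}&\frac{g^2}{2}\sum_{\rm links}E^aE^a
-\kappa\sum_{\rm plaquettes}\tr(U_\Box+U_\Box^\dagger)\nonumber\\
&+\sum_f\psi_f^\dagger\Big[\sum_{\mu=1}^3\alpha_\mu
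\frac{\nabla_\mu-\nabla_\mu^\dagger}{2i}
+\beta\Big(m_f+3-\frac12\sum_{\mu=1}^3(\nabla_\mu+\nabla_\mu^\dagger)\Big)\Big]\psi_f .
\label{ham}
\end{align}
Here $\nabla_\mu$ is the gauge covariant shift by one site. On each link
$[E^a,U]=-t^aU$, with $\tr t^at^b=\frac12\delta^{ab}$. We assume only that
\begin{equation}\label{par}
g>0,\qquad \kappa>0,\qquad m_f>-1 .
\end{equation}
The usual choice is $\kappa=1/g^2$. The bound on the bare masses corresponds to
the familiar bound $\frac16$ on the hopping parameter \cite{luscher}. States
with all light quark numbers are admitted.

A {\it source} is an immobile, spinless colour charge. It does not appear in
$H$, and acts only through Gauss' law. The {\it mirror} is the reflection
$n\to L+1-n$. Put $s=\lfloor L/2\rfloor$. An {\it arrangement} $X$ assigns an
irreducible representation of $SU(N)$ to each site of the layers $n\leq s$, the
trivial one where there is no source. Its image $\bar X$ has the conjugate
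representations on the mirrored sites. We write ${\cal E}(X,\bar Y)$ for the
lowest energy in the presence of $X$ on the left and $\bar Y$ on the right. It
is $+\infty$ if Gauss' law has no solution. The lowest state without sources is
the vacuum $|0\rangle$, and potentials are measured from its energy.

If $X$ is a single quark in layer $n$, then $X$ and $\bar X$ form a
quark--antiquark pair with $r=L+1-2n$. Every integer $r\geq1$ occurs, for $L$ of
the appropriate parity. The symmetries of the pair are the quarter turns about
its axis, the lattice reflections in planes containing the axis, $CP$ about its
midpoint, and flavour. Their phases are fixed by making the vacuum invariant.
Potentials are labelled $\Sigma,\Pi,\ldots$ for angular momentum
$|\Lambda|=0,1,\ldots$ about the axis, with $g$ or $u$ for $CP=\pm$, and a
superscript for the reflection. As always on a cubic lattice, $\Lambda$ is
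defined modulo 4. A state invariant under all these spatial operations is
$\Sigma_g^+$, which is the $0^{++}$ of ref.~\cite{page}.

The {\it straight string} is the state obtained from the vacuum by joining each
source in $X$ to its image with a straight Wilson line. For a quark--antiquark
pair it is $\Sigma_g^+$ and carries no flavour.

\section{Three Rules}

The following hold in every box, for all parameters obeying Eq.~\ref{par}.

\medskip
{\bf I}. {\it For every arrangement $X$, the lowest state with sources $X$ and
$\bar X$ is non-degenerate and is not orthogonal to the straight string. In
particular, the lowest potential $V_0(r)$ of a quark--antiquark pair is
$\Sigma_g^+$ and a flavour singlet, with the light quark numbers of the vacuum.
Every other potential of the pair is strictly higher.}

The case without sources says that the vacuum is unique, as the phase convention
above requires.

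\medskip
{\bf II}. {\it For two different arrangements $X$ and $Y$,}
\begin{equation}\label{two}
{\cal E}(X,\bar Y)>\tfrac12\big[{\cal E}(X,\bar X)+{\cal E}(Y,\bar Y)\big].
\end{equation}

With $\geq$, this is a Hamiltonian version of the Schwarz inequality of
reflection positivity, applied to external probes by Bachas
\cite{bachas86,bachas06}. The content added here is that the inequality is
strict, and that it concerns the true lowest energies, whatever the quantum
numbers of the light fields.

\medskip
{\bf III}. {\it Let $O_1,\ldots,O_k$ be linearly independent, gauge invariant
operators that create a static-light meson on the quark of the pair. Each is
linear in $\psi$, with coefficients that are continuous functions of the links,
and involves only layers $n\leq s$. Let $\bar O_i$ be their conjugate mirror
images, and $\Psi_0$ the lowest state of the pair. For a suitable phase of
$\Psi_0$, the matrix
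\begin{equation}\label{gram}
M_{ij}=\langle\Psi_0|\,\bar O_jO_i\,|0\rangle
\end{equation}
is positive definite.}

The explicit form of $\bar O_i$ is given in section \ref{derive}.

\medskip
The derivation regards a state as a matrix whose rows refer to the left half of
the box and whose columns refer to the right half. It then shows that the lowest
state is a positive matrix. This idea is due to Lieb \cite{lieb89}, who also
applied it to fermions reflected in space \cite{lieb94}. It has been extended to
electrons coupled to bosons \cite{fl} and developed into general
Perron--Frobenius theories \cite{schrader,lz}. Reflection positivity of the pure
gauge Hamiltonian is used in ref.~\cite{boot}.

Positivity alone allows degeneracy. Excluding it requires an irreducibility
property, which has to be proved for each model. In QCD the halves communicate
only through the surface between them, and the sources are seen only through
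Gauss' law. Our main step, in section \ref{layers}, is to recover every field
and every source from that surface, one layer at a time. Propagation by
commutators of this kind is familiar from the control of spin networks
\cite{burgarth}.

\section{Mirror}

{\bf Axial gauge}: Since the ends are free, all links along the axis can be set
to 1. The remaining gauge transformations $\Omega(x)$ do not depend on $n$, and
the physical states are the wave functions invariant under them. Let $U_n$
denote the collection of links $U_{n,\ell}$ in layer $n$. The plaquettes inside
a layer contribute a real function $-\kappa\,v(U_n)$. Those between layers
contribute $-\kappa\,w(U_n,U_{n+1})$, where
\begin{equation}\label{w}
w(U,U')=\sum_\ell\tr\big(U_\ell U_\ell'^\dagger+U'_\ell U_\ell^\dagger\big).
\end{equation}
For given $U'$ this is maximal only at $U=U'$. Hence the functions
$w(\cdot,U')$ separate points.

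Let $G_n^a(x)$ generate colour rotations at the site $(x,n)$, acting on the
links of the layer, the light quarks and the source. Let $T_n^a(x)$ be its
source part, and $G_{\leq n}=G_1+\cdots+G_n$. A common rotation at the sites
$(x,1),\ldots,(x,n)$ alters only one axial link, the one from $n$ to $n+1$. The
squared electric field on that link therefore becomes $G_{\leq n}(x)^2$. On
physical states this equals $G_{>n}(x)^2$. We use the first form for $n<L/2$,
the second for $n>L/2$, and their mean for $n=L/2$.

With this choice $H$ acts on all wave functions, physical or not, and commutes
with the transformations $\Omega$. It is an elliptic operator on a compact
manifold, acting on functions with finitely many components. Its spectrum is
therefore discrete and bounded below, and the vectors in the domain of all its
powers are exactly the smooth functions.

\medskip
{\bf Light quarks}: Take two commuting sets of Pauli matrices, and put
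$\beta=\tau_1$, $\alpha_3=\tau_2$ and $\alpha_{1,2}=\tau_3\sigma_{1,2}$. Split
$\psi=(\chi,\varphi)$ according to $\tau_3=\pm1$. The second line of
Eq.~\ref{ham} becomes
\[
\sum_n\big[\chi_n^\dagger D(U_n)\chi_n-\varphi_n^\dagger D(U_n)\varphi_n
+(\chi_n^\dagger B(U_n)\varphi_n+\hc)\big]
-\sum_{n<L}(\chi_n^\dagger\varphi_{n+1}+\hc),
\]
where
\[
D=\sum_{\mu=1,2}\sigma_\mu\frac{\nabla_\mu-\nabla_\mu^\dagger}{2i},\qquad
B=m_f+3-\frac12\sum_{\mu=1,2}(\nabla_\mu+\nabla_\mu^\dagger)
\]
are hermitian matrices in $x$, colour, spin and flavour. The matrix $D$ is
traceless. By Eq.~\ref{par}, $B\geq\min_fm_f+1>0$.

Define $\xi_{2n-1}=(-1)^n\varphi_n$ and $\xi_{2n}=(-1)^{n+1}\chi_n$. The quarks
then form a chain,
\begin{equation}\label{chain}
\sum_{j=1}^{2L}(-1)^j\xi_j^\dagger D_j\xi_j
-\sum_{j=1}^{2L-1}(\xi_j^\dagger B_j\xi_{j+1}+\hc),
\end{equation}
with $D_{2n-1}=D_{2n}=D(U_n)$, $B_{2n-1}=B(U_n)$ and $B_{2n}=1$. The left half
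of the chain is $\xi_1,\ldots,\xi_L$. On the right half use
\[
\eta_j=(-1)^{L-j}\,\xi_{2L+1-j},\qquad j=1,\ldots,L .
\]
The terms inside the right half are then {\it minus} those inside the left half,
with $\xi$ replaced by $\eta$ and the links by their mirror images. The halves
are joined by $-(\xi_L^\dagger B_L\eta_L+\hc)$.

\medskip
{\bf States as matrices}: For odd $L$ the mirror passes through a layer, whose
links we call $u$. For even $L$ there is no $u$, and all references to it should
be dropped.

Let $\cV$ be the colour space of the sources on the left. For an arrangement it
is an irreducible representation of the product of the colour groups of the
sites. We shall also allow direct sums of these. The sources on the right have
the conjugate space. Define
\[
\fh=L^2(U_1,\ldots,U_s)\otimes{\cal F}\otimes\cV ,
\]
where $\cal F$ is the Fock space of fermion operators $q_1,\ldots,q_L$ with the
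same components as $\xi_1,\ldots,\xi_L$. A wave function is represented by a
Hilbert--Schmidt operator $K(u)$ on $\fh$, with scalar product
$\int du\,\Tr K^\dagger K'$. The left links and sources are the first arguments
of its kernel, and their mirror images are the second.

Let $\omega$ be the fermion parity on $\cal F$, and let $\nu$ label single
modes. The quark fields act by
\begin{equation}\label{act}
\xi_\nu K=q_\nu K\omega,\qquad \eta_\nu K=Kq_\nu\omega .
\end{equation}
These obey the canonical anticommutation relations on a space of the right
dimension, so they are equivalent to the original fields. Eq.~\ref{act} gives
\begin{align}
\xi_\nu^\dagger\xi_{\nu'}K&=q_\nu^\dagger q_{\nu'}K, &
\eta_\nu^\dagger\eta_{\nu'}K&=K(\delta_{\nu\nu'}-q_\nu^\dagger q_{\nu'}),\nonumber\\
\xi_\nu^\dagger\eta_{\nu'}K&=q_\nu^\dagger Kq_{\nu'}, &
\eta_{\nu'}^\dagger\xi_\nu K&=q_\nu Kq_{\nu'}^\dagger .\label{bil}
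\end{align}
The minus sign in the first line cancels the one found after Eq.~\ref{chain}.
The term $\delta_{\nu\nu'}$ drops out because the matrices involved are
traceless. Likewise, each colour generator on the right acts as $K\to-KG$, where
$G$ is its partner on the left. For links this uses $E^T=-E$, and for sources it
is the definition of the conjugate representation.

Collecting terms, we obtain
\begin{equation}\label{form}
HK=\frac{g^2}{2}\sum_\ell E_{u,\ell}^2K+h(u)K+Kh(u)
-\sum_\gamma C_\gamma(u)\,K\,C_\gamma(u)^\dagger .
\end{equation}
The $C_\gamma$ are the components of $B_L^{1/2}q_L$ and their adjoints. For even
$L$ they also include $\sqrt\kappa$ times the matrix elements of the links $U_s$
and their adjoints, which come from the plaquettes cut by the mirror. To write
$h$, let
\begin{align}
h_n={}&\sum_{n'\leq n}\Big[\frac{g^2}{2}\sum_\ell E_{n',\ell}^2
+\frac{g^2}{2}\lambda_{n'}\sum_xG_{\leq n'}(x)^2-\kappa\,v(U_{n'})\Big]
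-\kappa\sum_{n'<n}w(U_{n'},U_{n'+1})\nonumber\\
&+\sum_{j\leq2n}(-1)^jq_j^\dagger D_jq_j
-\sum_{j<2n}(q_j^\dagger B_jq_{j+1}+\hc)+\epsilon .\label{hn}
\end{align}
All $\lambda_n=1$, except that $\lambda_s=\frac12$ for even $L$. In QCD
$\epsilon=0$. For later use we allow it to be any hermitian matrix on $\cV$ that
commutes with all the $T$. Then $h=h_s$ for even $L$, while for odd $L$
\begin{equation}\label{hodd}
h(u)=h_s-\kappa\,w(U_s,u)-\frac\kappa2v(u)-q_L^\dagger D(u)q_L
-(q_{L-1}^\dagger q_L+\hc).
\end{equation}
A state is physical if
\begin{equation}\label{gauss}
K(\Omega\cdot u)=\Gamma(\Omega)K(u)\Gamma(\Omega)^\dagger ,
\end{equation}
where $\Gamma$ represents the gauge transformations on $\fh$. Its generators are
$G_{\leq s}(x)$, plus the colour charge of $q_L$ at $x$ when $L$ is odd.

\section{Positivity}

Call a state {\it positive} if $K(u)\geq0$ as an operator, for almost all $u$.
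Two positive states have a non-negative scalar product. Eigenstates of $H$ are
understood to be non-zero. All three rules come from the following fact, which
is proved in the next two subsections.

\medskip
{\bf Range lemma}: {\it Let $K$ be a positive physical eigenstate of $H$, and
let $P(u)$ project onto the closure of the range of $K(u)$. Then
$P(u)=1\otimes p$ for almost all $u$, where $p$ is a fixed projector on $\cV$
that commutes with all the $T_n^a(x)$.}

\medskip
We shall twice need to extract an electric field from a Hamiltonian. For a link
$U$ and an operator $Z$, define
\begin{equation}\label{extract}
Z^a=-\frac{2}{g^2}\sum_{c,d}(U^\dagger t^a)_{dc}\,[Z,U_{cd}] .
\end{equation}
From $[E^a,U]=-t^aU$ and $\tr t^a=0$ one finds that $Z=\frac12g^2E^2$ gives
$Z^a=E^a$. Similarly $Z=g^2J^bE^b$ gives $Z^a=J^a$, if the $J^b$ commute with
$U$. Terms that commute with $U$ give nothing.

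\subsection{At the Mirror}\label{at}

First, {\it $e^{-tH}$ maps positive states to positive states}. Split $h(u)$
into its electric part $h_E$, made of the $E^2$ and $G^2$ terms, and a bounded
remainder $h_R(u)$. Eq.~\ref{form} is then a sum of three operators, of which
the last two are bounded. The first generates
$K\to e^{-th_E}Ke^{-th_E}$, followed by an average over $u$ with the positive
heat kernel. The second generates $K\to e^{-th_R}Ke^{-th_R}$. The third
generates a power series, with positive coefficients, in the map
$K\to\sum C_\gamma KC_\gamma^\dagger$. Each evolution preserves positivity, and
so does $e^{-tH}$ by the Trotter product formula.

Now let $K$ be as in the lemma, with energy $\cal E$. Define an orthogonal
projector on all wave functions by $(\cP K')(u)=P(u)K'(u)P(u)$. We claim that
{\it $\cP$ commutes with $H$}. Take $K'=K^{1/2}RK^{1/2}$, where $R(u)$ is
measurable and $0\leq R(u)\leq1$. Then $0\leq K'\leq K$, and hence
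\[
0\leq e^{-tH}K'\leq e^{-t\cal E}K .
\]
So $e^{-tH}K'$ lies in the range of $\cP$. The states $K'$ span a dense subspace
of that range. Indeed, if $Z=\cP Z$ is orthogonal to all of them, then
$K^{1/2}Z^\dagger K^{1/2}=0$, which forces $Z=0$. The range of $\cP$ is thus
invariant under the self-adjoint operators $e^{-tH}$, which proves the claim. It
follows that $\cP$ maps smooth wave functions to smooth ones.

Next, {\it $P$ does not depend on $u$}. The projector $\cP$ commutes with $H$
and with scalar functions of $u$. Applying Eq.~\ref{extract} to $Z=H$ and a link
of $u$ shows that $\cP$ commutes with each $E_{u,\ell}^a$. It therefore commutes
with all translations of $u$, so that $P(u)$ equals a constant $P$ almost
everywhere. By Eq.~\ref{gauss}, $P$ commutes with $\Gamma(\Omega)$.

Finally, {\it $P$ commutes with $h(u)$ and $C_\gamma(u)$ for every $u$}. If
$\phi\in\fh$ is smooth, so is the wave function
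$\cP(|\phi\rangle\langle\phi|)=|P\phi\rangle\langle P\phi|$. Thus $P$ preserves
smooth vectors. For a smooth $\phi=P\phi$, the state
\[
H\big(|\phi\rangle\langle\phi|\big)=|h\phi\rangle\langle\phi|
+|\phi\rangle\langle h\phi|-\sum_\gamma|C_\gamma\phi\rangle\langle C_\gamma\phi|
\]
lies in the range of $\cP$. By continuity this holds at every $u$. Multiplying
by $1-P$ on both sides gives $(1-P)C_\gamma\phi=0$ for each $\gamma$.
Multiplying by $1-P$ on the left only then gives $(1-P)h\phi=0$. Since $h$ is
symmetric and the set of $C_\gamma$ is closed under adjoints, $P$ commutes with
all of them on smooth vectors.

\subsection{From the Mirror to the Wall}\label{layers}

Let $\cD$ be the set of differential operators on $\fh$, with smooth matrix
coefficients, that commute with $P$ on smooth vectors. It is closed under sums,
products and adjoints. We know that it contains $h(u)$, $C_\gamma(u)$ and the
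generators of $\Gamma$. Our aim is to show that it contains everything.

If $\cD$ contains real functions that separate the configurations of some set of
links, then it contains all smooth functions of those links. This follows from
the Stone--Weierstrass theorem, because $P$ is bounded.

We say that {\it layer $n$ has been reached} if $\cD$ contains
\begin{equation}\label{reach}
\mbox{all smooth functions of }U_n,\qquad q_{2n},\qquad h_n,\qquad
W^a(x)\equiv G^a_{\leq n}(x)+T^a_{n+1}(x),
\end{equation}
with the convention $T_{s+1}=0$. Without light quarks, the steps involving $q$
below are omitted.

\medskip
{\bf Layer $s$ is reached}: For even $L$ the $C_\gamma$ supply $q_{2s}$ and the
functions of $U_s$, while $h=h_s$ and $\Gamma$ supply the rest.

For odd $L$, $q_L\in\cD$ because $B(u)$ is invertible. Removing its colour
charge from the generators of $\Gamma$ leaves $G_{\leq s}$. From
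$[q_L,h(u)]=-D(u)q_L-q_{L-1}$ we obtain $q_{L-1}=q_{2s}$. Eq.~\ref{hodd} now
shows that $h_s-\kappa\,w(U_s,u)\in\cD$ for all $u$. The Haar average of $w$
over $u$ vanishes. So $h_s\in\cD$, and each $w(U_s,u)\in\cD$. The latter
functions separate points.

\medskip
Suppose now that layer $n$ has been reached.

\medskip
{\bf Electric fields and sources}: The operator
$Z=h_n-\frac12g^2\lambda_n\sum_xW(x)^2$ is in $\cD$. Its only terms that fail to
commute with $U_n$ are
\[
\frac{g^2}{2}\sum_\ell E_{n,\ell}^2
-g^2\lambda_n\sum_xG^a_{\leq n}(x)\,T^a_{n+1}(x) .
\]
Let the link $\ell$ of layer $n$ run from $x$ to $y$, and write
$U_{n,\ell}\,t^bU_{n,\ell}^\dagger=R_\ell^{ab}t^a$. This link contributes
$E^a_{n,\ell}$ to $G_n^a(x)$, and $-R_\ell^{ab}E^a_{n,\ell}$ to $G_n^b(y)$.
Eq.~\ref{extract} therefore shows that $\cD$ contains
\begin{equation}\label{zl}
Z_\ell^a=E_{n,\ell}^a-\lambda_nT^a_{n+1}(x)+\lambda_nR_\ell^{ab}\,T^b_{n+1}(y).
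\end{equation}
Take the two links $\ell$ and $\ell'$ that leave $x$ in the two transverse
directions. They end on different sites, so
\[
[Z_\ell^a,Z_{\ell'}^b]=\lambda_n^2\,[T^a_{n+1}(x),T^b_{n+1}(x)] .
\]
Commutators span the Lie algebra of $SU(N)$. Hence $T_{n+1}(x)\in\cD$ for all
$x$. Eqs.~\ref{zl} and \ref{reach} then put $E_{n,\ell}$ and $G_{\leq n}$ in
$\cD$.

\medskip
{\bf Quarks}: We may now subtract from $h_n$ the term $n'=n$ of the first sum in
Eq.~\ref{hn}. The result $Z'$ is in $\cD$, and
\[
[q_{2n},Z']=D(U_n)\,q_{2n}-B(U_n)\,q_{2n-1} .
\]
The matrix $B(U_n)$ has a smooth inverse, so $q_{2n-1}\in\cD$. All the light
fields of layer $n$ are now in $\cD$. Subtracting their colour charge from
$G_{\leq n}$ gives
\begin{equation}\label{next}
G_{\leq n-1}+T_n\in\cD ,
\end{equation}
where $G_{\leq0}=0$.

\medskip
{\bf The next layer}: Let $n>1$. Subtract from $Z'$ the quark terms internal to
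layer $n$. This leaves
\[
Z''=h_{n-1}-\kappa\,w(U_{n-1},U_n)-(q_{2n-2}^\dagger q_{2n-1}+\hc)\in\cD .
\]
Since $h_{n-1}$ commutes with the light fields of layer $n$,
\[
[q_{2n-1},Z'']=-q_{2n-2},\qquad
\sum_{\ell,a}\big[E^a_{n,\ell},[E^a_{n,\ell},Z'']\big]
=-\kappa\,\frac{N^2-1}{2N}\,w(U_{n-1},U_n).
\]
So $q_{2n-2}$, $w(U_{n-1},U_n)$ and hence $h_{n-1}$ are in $\cD$. Because $P$
commutes with the $E_{n,\ell}$, it commutes with the translations
$U_{n,\ell}\to k_\ell U_{n,\ell}$ that they generate. Thus
$w(U_{n-1},kU_n)\in\cD$ for every collection $k$ of $SU(N)$ matrices. Together
with the functions of $U_n$, these separate the pairs $(U_{n-1},U_n)$. So $\cD$
contains all smooth functions of $U_{n-1}$. In view of Eq.~\ref{next}, layer
$n-1$ has been reached.

\medskip
Continue down to $n=1$, where Eq.~\ref{next} gives $T_1$. At the end $P$
commutes with all functions of the left links, all their translations, and all
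the $q_j$ and $q_j^\dagger$. These act irreducibly on
$L^2(U_1,\ldots,U_s)\otimes\cal F$, so $P=1\otimes p$. It also commutes with all
the $T$. This proves the range lemma.

\subsection{Derivation of the Rules}\label{derive}

Eq.~\ref{form} commutes with $K\to K^\dagger$. The space of lowest physical
states is therefore spanned by hermitian ones. Let $K$ be one of these, with
energy $\cal E$. Split it as $K=K_+-K_-$, with $K_\pm\geq0$ and $K_+K_-=0$. Both
parts obey Eq.~\ref{gauss}. The state $|K|=K_++K_-$ has the same norm as $K$,
and by section \ref{at}
\[
\big\langle|K|,e^{-tH}|K|\big\rangle=\langle K,e^{-tH}K\rangle
+4\langle K_+,e^{-tH}K_-\rangle\geq e^{-t\cal E}\|K\|^2 .
\]
So $|K|$ is a lowest state too. It follows that {\it each of $K_\pm$ is either
zero or a positive lowest state}.

\medskip
{\bf Rule I}: Here $\cV$ is irreducible, so Schur's lemma and the range lemma
give $P=1$ for every positive physical eigenstate. The parts $K_\pm$ have
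orthogonal ranges, so one of them vanishes. Every hermitian lowest state is
thus, up to a sign, positive with dense range. Two such states cannot be
orthogonal. Hence there is just one lowest state, which we call $K_0$.

The same holds without sources, for the vacuum $K_{\rm vac}$. In axial gauge the
straight Wilson lines are unit matrices, so the straight string is
$K_{\rm vac}\otimes1_\cV$. In particular physical states do exist. The overlap
\[
\int du\,\Tr\big[K_0\,(K_{\rm vac}\otimes1_\cV)\big]
\]
is strictly positive, since both factors are positive with dense range. A
non-degenerate state is an eigenstate of every symmetry. Its eigenvalues must
agree with those of the straight string, or the overlap would vanish. This gives
the quantum numbers claimed. All other levels are strictly higher because the
spectrum is discrete.

\medskip
{\bf Rule II}: We may assume that ${\cal E}(X,\bar Y)$ is finite. Take
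$\cV=\cV_X\oplus\cV_Y$. A state is then a $2\times2$ block matrix, and $H$ acts
on each block separately. Choose $\epsilon=0$ on $\cV_X$ and $\epsilon=\delta$
on $\cV_Y$, where
\[
\delta=\tfrac12\big[{\cal E}(X,\bar X)-{\cal E}(Y,\bar Y)\big].
\]
Both diagonal blocks now have lowest energy ${\cal E}(X,\bar X)$. Both
off-diagonal blocks have lowest energy ${\cal E}(X,\bar Y)+\delta$.

Suppose that Eq.~\ref{two} fails. Then
${\cal E}(X,\bar Y)+\delta\leq{\cal E}(X,\bar X)$, and there is a hermitian
lowest state $K$ with only off-diagonal blocks. Let $\zeta$ be $+1$ on $\cV_X$
and $-1$ on $\cV_Y$. Since $\zeta K\zeta=-K$, we have $\zeta K_+\zeta=K_-$, so
that $K_+\neq0$. By the range lemma the range projector of $K_+$ is
$P=1\otimes p$. The representations $\cV_X$ and $\cV_Y$ are irreducible and
inequivalent, so $p$ commutes with $\zeta$. The range projector of $K_-$ is then
$\zeta P\zeta=P$. This contradicts $K_+K_-=0$.

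\medskip
{\bf Rule III}: In axial gauge a meson operator and its conjugate mirror image
are
\[
O_i=\sum_{c,\nu}Q_c^\dagger\,F^i_{c\nu}(U)\,\xi_\nu,\qquad
\bar O_i=\sum_{c,\nu}\bar Q_c^\dagger\,\overline{F^i_{c\nu}(U')}\,\eta_\nu^\dagger .
\]
Here $U'$ are the mirrored links, and $Q_c^\dagger$ and $\bar Q_c^\dagger$ supply
the colour vectors $e_c$ and $\bar e_c$ of the sources. Let
$A_i=\sum F^i_{c\nu}\,q_\nu\otimes e_c$, which maps the space $\fh$ without
sources into the one with a quark. By Eq.~\ref{bil}, the state
$\bar O_jO_i|0\rangle$ is $A_iK_{\rm vac}A_j^\dagger$. For complex numbers $z_i$
and $A=\sum z_iA_i$,
\[
\sum_{i,j}z_i\bar z_jM_{ij}=\int du\,\Tr\big(K_0AK_{\rm vac}A^\dagger\big)
=\int du\,\big\|K_0^{1/2}AK_{\rm vac}^{1/2}\big\|^2_{\rm HS}.
\]
Both $K_0$ and $K_{\rm vac}$ have trivial kernel and dense range. The right side
therefore vanishes only if $A=0$, that is, only if all $z_i=0$.

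\section{Spectroscopy and Decay}

{\bf Mesons and hybrids}: By rule I, no hybrid potential crosses or touches
$V_0(r)$ at any coupling or admitted quark mass. This covers $\Pi_u$,
$\Sigma_u^-$ and the excited $\Sigma_g^+$ levels. In the construction of
ref.~\cite{page}, motion in $V_0$ therefore gives exactly the quark model
$J^{PC}$, and an exotic $J^{PC}$ needs an excited potential.

The Wilson loop of time extent $t$ is the expectation value of $e^{-tH}$ in the
straight string, with the vacuum energy subtracted. Rule I shows that its decay
rate at large $t$ is exactly $V_0(r)$, also beyond string breaking. The overlap
may be very small, which is why simulations add meson operators
\cite{sesam,bulava}, but it is never zero.

\medskip
{\bf Four-quark states}: Beyond string breaking, many potentials approach the
threshold of two $S$-wave static-light mesons. With degenerate $u$ and $d$
quarks these are $\Sigma_g^+$, $\Sigma_u^-$ and $\Pi_g$, each with isospin 0 or
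1 \cite{boeft,bruschini}. Rule I says that the isoscalar $\Sigma_g^+$ is the
lowest of the six at every $r$, however small the splittings become. A model of
these potentials that reverses this order at some $r$ cannot be a limit of
Eq.~\ref{ham}.

One-pion exchange offers a check, which plays no part in the proof. Between a
static meson and antimeson it is a positive multiple of
$-(\vec\tau_1\cdot\vec\tau_2)(\vec\sigma_1\cdot\vec\nabla)
(\vec\sigma_2\cdot\vec\nabla)\,y$, where $\vec\tau$ and $\vec\sigma$ are now the
light isospins and spins, and $y=e^{-m_\pi r}/r$. The resulting energies are
listed in Table \ref{pion}. Since $y''>0$, the first entry is the lowest.

\begin{table}[t]\centering
\begin{tabular}{|c|c|c|c|}\hline
 & $\Sigma_g^+$ & $\Sigma_u^-$ & $\Pi_g$\\ \hline
$I=0$ & $-3(y''+2|y'|/r)$ & $-3(y''-2|y'|/r)$ & $3y''$\\
$I=1$ & $y''+2|y'|/r$ & $y''-2|y'|/r$ & $-y''$\\ \hline
\end{tabular}
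\caption{\label{pion}One-pion exchange energies of a static meson--antimeson
pair, up to a common positive factor.}
\end{table}

\medskip
{\bf Threshold}: In rule II let $X$ be a quark and let $Y$ be empty. This gives
\[
V_0(r)<2M_Q ,
\]
where $M_Q$ is the energy of the lightest static hadron at the position of the
quark, in the same box. The lowest potential stays strictly below threshold at
every separation.

\medskip
{\bf Doubly heavy hadrons}: Let $X$ be a quark and $Y$ an antiquark on the same
site, so that $X$ and $\bar Y$ are two quarks. These arrangements differ when
$N\geq3$. Charge conjugation gives ${\cal E}(X,\bar X)={\cal E}(Y,\bar Y)$, and
so
\[
V_{QQ}(r)>V_0(r).
\]
Here $V_{QQ}$ is any potential of two static quarks with any light fields. It
includes the potentials of the baryons $QQq$ and of the four-quark states
$QQ\bar q\bar q$.

\medskip
{\bf Decay}: Rule III gives $M_{ii}>0$ and $|M_{ij}|^2<M_{ii}M_{jj}$ for
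$i\neq j$. The lowest state thus overlaps every meson paired with its own mirror
image, and all these overlaps have the same sign. The overlap with two unlike
mesons is bounded by the geometric mean of the overlaps with the two like pairs.

For two $S$-wave mesons, the light quark and antiquark have four spin states.
Only the triplet with zero projection on the axis is $\Sigma_g^+$
\cite{bruschini,bb}. By rule I the other three have no overlap with $\Psi_0$. By
rule III the overlap with this one is non-zero, for every light flavour. The
spin 1 pair assumed in ref.~\cite{page} is therefore the only $S$-wave pair that
couples to the lowest potential, and it always does. The positive $CP$ of that
potential, which enters the second selection rule of ref.~\cite{page}, is
supplied by rule I. These are statements about overlaps at fixed $r$. They do
not exclude a zero of a decay width caused by the motion of the heavy quarks.

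\section{Limited Conclusions}

The first step of the adiabatic construction of mesons, that the lowest
potential is the conventional one, is a theorem of Hamiltonian lattice QCD. The
inequalities above compare energies containing the same source self-energies.
They pass, with $\geq$ in place of $>$, to every infinite volume or continuum
limit in which the energy differences converge.

We have not shown that such limits exist, or that the gaps and overlaps stay
away from zero as the box grows. Nor have we shown that the first hybrid
potential is $\Pi_u$. The quantum numbers of the three-quark potential, and of
pairs lying off a lattice axis, are not fixed by rule I, because those sources
are not their own conjugate mirror image.

\section{Problems}

Nothing above depends on these.

\medskip
\noindent{\bf Solvable from the rules}:

\begin{problem}
{\em Show that the lowest potential of two adjoint sources lies strictly below
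twice the energy of the lightest state of a single adjoint source.}
\end{problem}

\begin{problem}
{\em Put a quark and an antiquark on one axis, on opposite sides of the mirror
and at unequal distances from it. Deduce from rule II a strict version of the
concavity inequality of ref.~\cite{bachas86}.}
\end{problem}

\noindent{\bf Left open here}:

\begin{problem}
{\em Assume that the vacuum has a mass gap that is uniform in the volume. Is the
gap above $V_0(r)$ then uniform as well?}
\end{problem}

\begin{problem}
{\em Is the lowest state of three static quarks non-degenerate at every
coupling?}
\end{problem}

\end{document}
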